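\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathsf E}
\newcommand{\B}{\mathsf B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Steady currents for the Euler--Maxwell system]{Stability and dynamo instability of steady currents for the non-isentropic Euler--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\small The non-isentropic Euler--Maxwell system with relaxation is studied with a doping profile of arbitrary size and a slightly non-constant ambient temperature. In general there is then no equilibrium at rest. We construct steady states which carry a current and generate their own magnetic field. They are asymptotically stable on the torus, and also in $\R^3$ when the temperature variation is localized, and we give decay rates. In contrast, for generic periodic media, including media arbitrarily close to the homogeneous one, the steady state is nonlinearly unstable in $\R^3$: a long-wave magnetic field grows spontaneously.}

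\medskip
\noindent{\bf AMS Subject Classification:} 35B35, 35L45, 35L60, 35Q35, 76W05

\section{Introduction and main results}

We consider the non-isentropic Euler--Maxwell system in an inhomogeneous medium,
\begin{equation}\label{EM}
\left\{\begin{aligned}
&\partial_t n+\nabla\cdot(nu)=0,\\
&\partial_t u+u\cdot\nabla u+\nabla\theta+\theta\nabla\ln n+u=-(E+u\times B),\\
&\partial_t\theta+u\cdot\nabla\theta+\tfrac23\theta\nabla\cdot u=\tfrac13|u|^2-(\theta-\theta_*(x)),\\
&\partial_tE-\nabla\times B=nu,\qquad \partial_tB+\nabla\times E=0,\\
&\nabla\cdot E=b(x)-n,\qquad \nabla\cdot B=0,
\end{aligned}\right.
\end{equation}
on $\Omega=\R^3$ or $\Omega=\T^3=(\R/2\pi\mathbb Z)^3$. The unknown $U=[n,u,\theta,E,B]$ consists of the electron density, velocity and temperature and the electromagnetic field. This is the model of \cite[Appendix A]{FWK}, with the same constants and without heat conduction, except that the doping profile $b$ and the ambient temperature $\theta_*$ are kept. The initial data $U_0$ are always assumed to be compatible:
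\begin{equation}\label{comp}
\nabla\cdot E_0=b-n_0,\qquad \nabla\cdot B_0=0.
\end{equation}

For $b=\theta_*=1$, Feng, Wang and Kawashima \cite{FWK} proved that the constant state is stable in $\R^3$, with the $L^2$ decay rate $(1+t)^{-3/4}$. The isentropic case was treated in \cite{Duan,PWG,UWK}. For $b$ close to a constant, stability and decay rates are due to Liu and Zhu \cite{LZ}; see also \cite{UK}. Peng \cite{Peng} proved stability on the torus for large $b$, building on the work of Guo and Strauss \cite{GS} on the Euler--Poisson system. His result was extended to non-isentropic models in \cite{LP,FLW} and to the isentropic system in $\R^3$ in \cite{LGP}.

In all these works the electrons of the steady state are at rest. But a steady state with $u=0$ must satisfy $\theta=\theta_*$ and $\nabla\theta_*\times\nabla n=0$, which fails for general $b$ and $\theta_*$. The medium then drives a current, by the battery effect of Biermann \cite{Bi}. To our knowledge, neither stability nor instability has been proved for a steady state of \eqref{EM} with non-zero current. There are two obstacles. At high frequencies the dissipation loses one derivative on $[E,B]$, while a steady flow puts the highest derivatives of $[E,B]$ into \emph{quadratic} terms of the energy identity. These terms cannot be absorbed, however slow the flow is. At low frequencies $B$ is damped only by diffusion. We show that the first obstacle can always be removed for slow flows, and that the second one produces a true instability.

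Throughout, $N\ge6$ is an integer, $s=N+4$, and
\[
b=e^\ell-\Delta\ell,\quad \theta_*=1+\eps g,\qquad \ell\in C_b^\infty(\Omega),\quad g\in H^\infty(\Omega).
\]
Here $C_b^\infty$ denotes the smooth functions with all derivatives bounded. Every $b\in C^\infty_b$ with $\inf b>0$ has this form, because $\ln\inf b$ and $\ln\sup b$ are a subsolution and a supersolution. Put $n_*=e^\ell$, $E_*=-\nabla\ell$, and fix $B_*\in\R^3$. Then $[n_*,0,1,E_*,B_*]$ is an equilibrium for $\eps=0$. \emph{No smallness is required of $\ell$ or $B_*$.} Constants may depend on $N,\ell,g,B_*$.

\begin{theorem}\label{T1}
For $|\eps|$ small, \eqref{EM} has a steady solution $\bar U$ with
\begin{equation}\label{ss}
\|[\bar n-n_*,\bar u,\bar\theta-1,\bar E-E_*]\|_s+\|\nabla\bar B\|_s+\|\bar B-B_*\|_{L^6}\le C|\eps|,
\end{equation}
where $\bar B$ has mean $B_*$ if $\Omega=\T^3$. It is the only such solution for which the left side of \eqref{ss} is small. If $\nabla g\times\nabla\ell\not\equiv0$ and $\eps\ne0$, then $\bar u\not\equiv0$.
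\end{theorem}

\begin{theorem}\label{T2}
There are $\eps_0,\delta_0>0$ with the following property. Let $|\eps|\le\eps_0$ and $\|U_0-\bar U\|_N\le\delta_0$, and let $B_0$ have mean $B_*$ if $\Omega=\T^3$. Then \eqref{EM} has a unique global solution with $U-\bar U\in C([0,\infty);H^N)$, and
\[
\sup_{t\ge0}\|U(t)-\bar U\|_N\le C\|U_0-\bar U\|_N,\qquad \lim_{t\to\infty}\|U(t)-\bar U\|_{L^\infty}=0 .
\]
If $\Omega=\T^3$, then
\begin{equation}\label{dT}
\|U(t)-\bar U\|_{N-k}\le C(1+t)^{-k/2}\|U_0-\bar U\|_N,\qquad k=0,\dots,N-2.
\end{equation}
If $\Omega=\R^3$, $\ell\in H^\infty$ and $U_0-\bar U\in L^1$, then
\begin{equation}\label{dR}
\|U(t)-\bar U\|_{N-2}\le C(1+t)^{-3/4}\big(\|U_0-\bar U\|_N+\|U_0-\bar U\|_{L^1}\big).
\end{equation}
\end{theorem}

Thus the $L^2$ rate of \cite{FWK} persists for arbitrarily large localized doping and in the presence of a current. The next theorem shows that the localization of $g$ in $\R^3$ cannot be dropped.

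\begin{theorem}\label{T3}
There is an open dense set $\mathcal O\subset C^\infty(\T^3)\times C^\infty(\T^3)$ with the following property. Let $[\ell,g]\in\mathcal O$, $B_*=0$, and let $\eps\neq0$ be small enough. Then the periodic steady state $\bar U$ of Theorem \ref{T1} is nonlinearly unstable in $\R^3$. More precisely, there are $\eta_0,C>0$ such that for every $\delta\in(0,\frac12)$ there are a time $t_\delta\le C|\ln\delta|$ and a solution with $U-\bar U\in C([0,t_\delta];H^N(\R^3))$ satisfying
\[
\|U_0-\bar U\|_{H^N(\R^3)}\le\delta,\qquad \|B(t_\delta)-\bar B\|_{L^2(\R^3)}\ge\eta_0 .
\]
For all small $h\ne0$, the set $\mathcal O$ contains the pair
\begin{equation}\label{ex}
\ell=h(\cos x_1+\cos x_2+\cos x_3),\qquad g=\cos x_1\sin x_2+\cos x_2\sin x_3+\cos x_3\sin x_1 .
\end{equation}
\end{theorem}

So the stability proved in \cite{FWK} is destroyed by perturbations of $b$ and $\theta_*$ which are arbitrarily small in $C_b^\infty$. By Theorem \ref{T2}, the same steady states are stable when the perturbation has the period of the medium. The instability is an $\alpha$-effect. This mechanism is classical for a prescribed periodic flow, where Roberts \cite{Ro} found it to be generic; see \cite{CSV} for a recent rigorous treatment, \cite{GV,Bo} for forced viscous magnetohydrodynamics, and \cite{PAG} for a related effect of variable conductivity. In Theorem \ref{T3} no flow or force is prescribed, and the system is quasilinear hyperbolic.

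The proof has three key steps. The first is a correction of the highest-order energy (Lemma \ref{NF}), which removes the quadratic terms mentioned above. We combine it with an induction on space-time derivatives in the manner of \cite{GS,Peng}. The decay rates then follow from time-weighted estimates as in \cite{Duan,FWK} and from Fourier splitting \cite{Sch}. The second step is a solvability lemma for the steady operator. It gives the steady states, and it reduces the long-wave eigenvalue problem to a $3\times3$ matrix, which we compute. The third step passes from linear to nonlinear instability, using approximate eigenvectors as in \cite{SS} and a bootstrap argument as in \cite{GHS}.

We write $\|\cdot\|_m$ for the $H^m(\Omega)$ norm, $\|\cdot\|=\|\cdot\|_0$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. The mean of $f$ over $\T^3$ is $\langle f\rangle$. We set $\partial=[\partial_t,\nabla]$, $f_\alpha=\partial^\alpha f$ and $\tn{f}_m^2=\sum_{|\alpha|\le m}\|f_\alpha\|^2$, where $\alpha$ is a space-time multi-index. The letters $C$ and $\gamma$ denote large and small positive constants. The space of curl-free fields in $L^2(\Omega)$ is $\cG$, and $\mathbb P$ is the orthogonal projection onto $\cG^\perp$. Thus $\cG^\perp$ consists of the divergence-free fields, with mean zero if $\Omega=\T^3$.

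Section 2 transforms the system and states the two main propositions. Section 3 constructs the steady states. Sections 4 and 5 prove global existence and the decay rates. Section 6 treats the linearized equations in a periodic medium, and Section 7 proves Theorem \ref{T3}.

\section{Transformation of system (\ref{EM})}

Write $n=n_*(1+r)$, $\theta=1+\Theta$ and $Z=[r,u,\Theta]$. Given a steady solution $\bar U$, put
\[
W=Z-\bar Z=[\rho,v,\vartheta],\qquad F=[E-\bar E,B-\bar B]=[\E,\B],\qquad V=[W,F].
\]
Then $\|V\|_m\sim\|U-\bar U\|_m$, and \eqref{EM} becomes
\begin{equation}\label{P}
\left\{\begin{aligned}
&\partial_tW+A(Z)\nabla W+\mathcal CW+[0,\E+u\times\B,0]=f,\\
&\partial_tF=\mathcal MF+[J,0],\qquad \nabla\cdot\E=-n_*\rho,\qquad\nabla\cdot\B=0,
\end{aligned}\right.
\end{equation}
where $\mathcal MF=[\nabla\times\B,-\nabla\times\E]$ and
\begin{align*}
A(Z)\nabla W&=\Big[u\cdot\nabla\rho+(1+r)\nabla\cdot v,\ u\cdot\nabla v+\frac{\theta}{1+r}\nabla\rho+\nabla\vartheta,\ u\cdot\nabla\vartheta+\tfrac23\theta\nabla\cdot v\Big],\\
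\mathcal CW&=[v\cdot\nabla\ell,\ \vartheta\nabla\ell+v+v\times B_*,\ \vartheta],\\
J&=nu-\bar n\bar u=n_*(v+\bar rv+\rho\bar u+\rho v),\\
f&=\big[(\bar r\bar u-ru)\cdot\nabla\ell,\ -v\times(\bar B-B_*),\ \tfrac13(|u|^2-|\bar u|^2)\big]-(A(Z)-A(\bar Z))\nabla\bar Z.
\end{align*}
We use the dissipation rate and the remainder
\[
\cD_m=\tn{W}_m^2+\tn{\E}_{m-1}^2+\tn{\partial\B}_{m-2}^2,\qquad
\cR=\sum_{|\alpha|\le N}\big\|\,|\partial^\alpha\bar u|\,\B\big\| .
\]
The first proposition needs no integrability of the steady state, so it applies to periodic states on $\R^3$.

\begin{prop}\label{P1}
There are $\eta_1,\gamma,C>0$ such that the following holds for $\eta\le\eta_1$. Assume
\[
\|\bar Z\|_{W^{N+2,\infty}}+\|\bar B-B_*\|_{W^{N+1,\infty}}\le\eta,
\]
and let $V\in C([0,T];H^N)$ solve \eqref{P} with $\|V(t)\|_N\le\eta$. Then for $2\le m\le N$ there is a functional $\cE_m\sim\|V\|_m^2$ such that
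\begin{equation}\label{EI}
\frac d{dt}\cE_m+\gamma\cD_m\le C\cR^2 .
\end{equation}
The same is true, with no smallness of $V$, for the linearization of \eqref{P} at $V=0$.
\end{prop}

\begin{prop}\label{P2}
There is an open dense set $\mathcal O$, containing \eqref{ex} for small $h\neq0$, with the following property. For $[\ell,g]\in\mathcal O$, $B_*=0$ and small $\eps\ne0$, the linearization of \eqref{P} at the periodic steady state has a solution
\[
e^{\lambda t+ik\cdot x}\tilde V(x),\qquad \operatorname{Re}\lambda>0,\quad k\in\R^3,\quad 0\ne\tilde V\in H^{N+3}(\T^3).
\]
\end{prop}

\section{Steady solutions of system (\ref{EM})}

\noindent 3.1. \textbf{Reformulation.} We use the unknowns $j=nu$, $p=n\theta=n_*(1+q)$ and $G=E-E_*$. Put
\[
d=\frac3{5p}\Big\{n\big(\tfrac13|u|^2-\theta+\theta_*\big)-\partial_tp-u\cdot\nabla p\Big\}.
\]
Given the continuity equation, the temperature equation is equivalent to $\nabla\cdot u=d$. Hence the second and third equations of \eqref{EM} can be replaced by
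\begin{equation}\label{jq}
\left\{\begin{aligned}
&n_*^{-1}(\partial_tj+u\cdot\nabla j+d\,j+j+j\times B)+\nabla q+(q-r)\nabla\ell+(1+r)G=0,\\
&\tfrac52\big(n_*\partial_tr+n_*u\cdot\nabla r+j\cdot\nabla\ell+nd\big)=0.
\end{aligned}\right.
\end{equation}
For a steady solution, the remaining equations say that
\begin{equation}\label{BS}
j\in\cG^\perp,\qquad G\in\cG,\qquad r=-n_*^{-1}\nabla\cdot G,\qquad B=B_*+\nabla\times\Delta^{-1}j .
\end{equation}
Accordingly we look for $X=[j,q,G]$ in
\[
\cX^m=(\cG^\perp\cap H^m)\times H^{m+1}\times(\cG\cap H^{m+1}),
\]
with $r$ and $B$ defined by \eqref{BS}. For a pair of vector fields $w=[w_1,w_2]$ let
\begin{equation}\label{Tw}
\cT_wX=\begin{bmatrix}
w_1\cdot\nabla j+n_*^{-1}(j+j\times B_*)+\nabla q+(q-r)\nabla\ell+G\\[1mm]
w_2\cdot\nabla r+\frac32n_*(r-q)+j\cdot\nabla\ell
\end{bmatrix}.
\end{equation}
With $w(X)=[u/n_*,\frac52n_*u]$, the steady form of \eqref{jq} is
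\begin{equation}\label{st}
\cT_{w(X)}X=\mathcal F(X)-[0,\tfrac32\eps n_*g].
\end{equation}
Here $\mathcal F$ is the sum of $-[n_*^{-1}j\times(B-B_*),0]$ and a smooth function of $x$ and $[j,r,q,\nabla q,G,\eps g]$ which vanishes to second order in the latter variables and vanishes at $X=0$.

\begin{lemma}\label{L1}
If $\|w\|_s\le\eta$ is small and $1\le m\le s$, then for every $f\in H^m$ the equation $\cT_wX=f$ has a unique solution in $\cX^m$, and $\|X\|_{\cX^m}\le C\|f\|_m$.
\end{lemma}

\noindent\emph{Proof.} Let $\mathcal J$ be a self-adjoint Friedrichs mollifier. Apply it to the two transport terms in \eqref{Tw}, and call the resulting bounded operator $\cT'_w:\cX^m\to H^m$. Friedrichs' commutator lemma and integration by parts give, uniformly in $\mathcal J$,
\begin{gather*}
|\langle\mathcal J(w_i\cdot\nabla\phi),\phi\rangle|\le C\eta\|\phi\|^2,\qquad
|\langle\mathcal J(w_i\cdot\nabla\phi),\psi\rangle|\le C\eta\|\phi\|\|\psi\|_1,\\
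|\langle\mathcal J(w_1\cdot\nabla j),\nabla q\rangle|\le C\eta\|j\|\|\nabla q\|\quad\text{if }\nabla\cdot j=0.
\end{gather*}
Let $\cT_w'X=f$. Pair this equation with $[j,r-q]$. The terms with $\nabla q$, $G$ and $B_*$ vanish, and the two terms with $\nabla\ell$ cancel. So
\[
\|j\|^2+\|r-q\|^2\le C\|f\|\|X\|_{\cX^0}+C\eta\|X\|_{\cX^0}^2 .
\]
Next pair the first component with $G$. Since $\langle\nabla q,G\rangle=\langle n_*r,r\rangle+\langle n_*r,q-r\rangle$, this controls $\|r\|$ and $\|G\|$. Pairing it with $\nabla q$ controls $\|\nabla q\|$. As $\|G\|_1\le C(\|G\|+\|r\|)$, we obtain $\|X\|_{\cX^0}\le C\|f\|$.

Now apply a spatial derivative $\partial^\alpha$ of order $k$, $1\le k\le m$. The terms $q_\alpha$, $G_\alpha$ and the commutators with functions of $\ell$ are bounded in $L^2$ by $C\|X\|_{\cX^{k-1}}$. The commutators with $w$ are bounded by $C\eta\|X\|_{\cX^k}$. Pair the system with $[j_\alpha,r_\alpha]$, where the same cancellations occur, and then pair its first component with $\nabla q_\alpha$. This gives $\|X\|_{\cX^k}\le C(\|f\|_k+\|X\|_{\cX^{k-1}})$, and hence $\|X\|_{\cX^m}\le C\|f\|_m$.

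This bound is uniform when $[\ell,B_*,w]$ is replaced by $\tau[\ell,B_*,w]$, $0\le\tau\le1$. At $\tau=0$ the operator is invertible, with
\[
j=\mathbb Pf_1,\qquad q=(\Delta-1)^{-1}(\nabla\cdot f_1+\tfrac23f_2),\qquad G=(1-\mathbb P)f_1-\nabla q ;
\]
note that $\nabla\cdot G=-q-\frac23f_2\in H^m$. By the method of continuity $\cT'_w$ is invertible. A weak limit as $\mathcal J\to1$ solves $\cT_wX=f$. Uniqueness follows from the $\cX^0$ estimate with $\mathcal J=1$. \hfill$\Box$

\medskip
\noindent 3.2. \textbf{Proof of Theorem \ref{T1}.} For $X,X'$ in a small ball of $\cX^s$, the product and composition estimates in Sobolev spaces give
\begin{align*}
\|\mathcal F(X)\|_s&\le C(\|X\|_{\cX^s}+|\eps|)\|X\|_{\cX^s},\\
\|\mathcal F(X)-\mathcal F(X')\|_{s-1}&\le C(\|X\|_{\cX^s}+\|X'\|_{\cX^s}+|\eps|)\|X-X'\|_{\cX^{s-1}} .
\end{align*}
Here we used $\|B-B_*\|_{L^6}+\|\nabla B\|_m\le C\|j\|_m$. Also $\|w(X)-w(X')\|_{s-1}\le C\|X-X'\|_{\cX^{s-1}}$. By Lemma \ref{L1}, the map
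\[
X\mapsto\cT_{w(X)}^{-1}\big(\mathcal F(X)-[0,\tfrac32\eps n_*g]\big)
\]
preserves a ball of radius $C|\eps|$ in $\cX^s$ and is a contraction there for the $\cX^{s-1}$ norm. The ball is complete for this norm, so there is a fixed point $\bar X$, and \eqref{ss} holds. Any steady solution with small left side in \eqref{ss} is small in $\cX^{s-1}$. The same difference estimate, one derivative lower, gives uniqueness. From \eqref{st} we also obtain
\begin{equation}\label{X1}
\bar X=\eps X^1+O(\eps^2)\ \text{ in }\cX^{s-1},\qquad \cT_0X^1=-[0,\tfrac32n_*g],\qquad X^1=[j^1,q^1,G^1].
\end{equation}
Finally, if $\bar u\equiv0$ and $\eps\ne0$, then $\nabla g\times\nabla\ln\bar n=0$. Since $\nabla\ln\bar n=\nabla\ell+O(\eps)$ uniformly, this is impossible for small $\eps$ unless $\nabla g\times\nabla\ell\equiv0$. \hfill$\Box$

\section{Global solutions for system (\ref{P})}

\noindent 4.1. \textbf{Correction of the highest-order energy.} The energy identity contains the quantity
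\begin{equation}\label{I}
I(W,F)=\langle n_*\rho\,u,\E\rangle-\langle nv,u\times\B\rangle .
\end{equation}
At the highest order only $\|W\|$ and $\|F\|_{-1}$ are dissipated, so $I$ is not controlled. The next lemma shows that $I$ is a time derivative up to controlled terms. The first correction below is suggested by the energy of perturbations of a moving plasma \cite{FR}. The variable $y$ is the generalized vorticity used in \cite{GM}.

\begin{lemma}\label{NF}
Let $Z$ satisfy $\partial_tn+\nabla\cdot(nu)=0$ and $|\partial^\alpha Z|\le C\eta$ for $|\alpha|\le3$, with $\eta$ small. Let $[W,F]\in C([0,T];H^1)$ solve
\[
\partial_tW+A(Z)\nabla W+[0,\E+u\times\B,0]=f_1,\qquad \partial_tF=\mathcal MF+[f_2,0],\qquad\nabla\cdot\B=0,
\]
and put $M=\|W\|+\|F\|_{-1}+\|[f_1,f_2,\nabla\cdot\E]\|$. Then there is a quadratic functional $\mathcal K$ with
\[
|\mathcal K|\le C\eta(\|W\|+\|F\|_{-1})^2,\qquad \Big|\frac d{dt}\mathcal K+I(W,F)\Big|\le C\eta M^2 .
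\]
\end{lemma}

\noindent\emph{Proof.} Write $\partial_u=u\cdot\nabla$ and $D=\partial_t+\partial_u$, so that $\frac d{dt}\int n\phi=\int nD\phi$. Let $O_k$ denote a term whose $H^k$ norm is at most $CM$. Let $\simeq$ denote equality up to $O(\eta M^2)$.

\emph{Step 1. Transported quantities.} Put
\[
\pi=\frac\vartheta\theta+\frac\rho{1+r},\qquad\sigma=\frac\vartheta\theta-\frac23\frac\rho{1+r},\qquad y=\B-\nabla\times v .
\]
Then $n_*\rho=\frac35n(\pi-\sigma)$, and
\begin{equation}\label{modes}
D\pi+\tfrac53\nabla\cdot v=O_0,\qquad D\sigma=O_0,\qquad Dv+\theta\nabla\pi+\E+u\times\B=O_0 .
\end{equation}
Since $\nabla\cdot\B=0$ and $\B=O_{-1}$, we have $\nabla\times(u\times\B)=-\partial_u\B+O_{-1}$. The curl of the last equation in \eqref{modes} therefore gives
\[
D\nabla\times v=-\nabla\times\E+\partial_u\B+O_{-1}=D\B+O_{-1}.
\]
Thus $y=O_{-1}$ and $Dy=O_{-1}$. Define
\[
z=\nabla\times(1-\Delta)^{-1}y,\qquad\tilde v=v+z .
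\]
The operator $[\partial_u,(1-\Delta)^{-1}]=(1-\Delta)^{-1}[\partial_u,\Delta](1-\Delta)^{-1}$ maps $H^{-1}$ to $H^1$. Hence $z=O_0$ and $Dz=O_0$. Moreover,
\[
\nabla\cdot\tilde v=\nabla\cdot v,\qquad\nabla\times\tilde v=\B-(1-\Delta)^{-1}y=\B+O_0 .
\]

\emph{Step 2. The acoustic part.} Let $\mathcal K_1=\frac35\int n\pi\,u\cdot\tilde v$. We use \eqref{modes}, $u\cdot(u\times\B)=0$ and $\int n\theta\pi\,\partial_u\pi\simeq0$ to get
\[
\frac d{dt}\mathcal K_1\simeq-\int n(\nabla\cdot\tilde v)(u\cdot\tilde v)-\frac35\int n\pi\,u\cdot\E .
\]
Integration by parts, together with $\int n\tilde v\cdot\partial_u\tilde v\simeq0$, gives
\[
-\int n(\nabla\cdot\tilde v)(u\cdot\tilde v)\simeq\int n\,u\cdot(\tilde v\cdot\nabla\tilde v)\simeq\int n\,\tilde v\cdot\big(u\times(\nabla\times\tilde v)\big)\simeq\int n\,\tilde v\cdot(u\times\B).
\]
Adding \eqref{I}, we obtain
\begin{equation}\label{K1}
\frac d{dt}\mathcal K_1+I\simeq\int n\,\zeta\cdot F,\qquad \zeta=[-\tfrac35\sigma u,\ z\times u],\qquad\|\zeta\|+\|D\zeta\|\le C\eta M .
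\end{equation}

\emph{Step 3. A primitive of $F$ along the flow.} For small $\eta$, the operator $\mathcal L=1-\Delta+\partial_u^2$ is an isomorphism from $H^k$ to $H^{k-2}$, $k=0,1$. Define
\[
\Psi=\mathcal L^{-1}(\partial_u-\mathcal M)F,\qquad\text{so that}\qquad\|\Psi\|\le C\|F\|_{-1}.
\]
We have $\mathcal M^2F=\Delta F-[\nabla\nabla\cdot\E,0]=\Delta F+O_{-1}$. Therefore
\[
D(\partial_u-\mathcal M)F=(\partial_u-\mathcal M)\mathcal MF+\partial_u(\partial_u-\mathcal M)F+O_{-2}=(\partial_u^2-\mathcal M^2)F+O_{-2}=\mathcal LF+O_{-2}.
\]
The commutator $[\mathcal L,D]=-[\Delta,\partial_u]-[\partial_t,\partial_u^2]$ is a second-order operator in $x$ which maps $L^2$ to $H^{-2}$. Hence $\mathcal LD\Psi=\mathcal LF+O_{-2}$, that is, $D\Psi=F+O_0$. By \eqref{K1}, the functional $\mathcal K=\mathcal K_1-\int n\,\zeta\cdot\Psi$ has the required properties. \hfill$\Box$

\medskip
\noindent 4.2. \textbf{Proof of Proposition \ref{P1}.} We may assume $V\in C([0,T];H^{N+1})$. The general case follows by mollifying $[n_*\rho,v,\vartheta,F]$ at $t=0$, which preserves the constraints, and by continuous dependence on the data \cite{Ka}. We repeatedly use
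\[
\|\phi\psi\|_k\le C\|\phi\|_{k_1}\|\psi\|_{k_2}\qquad(k_1,k_2\ge k\ge0,\ \ k_1+k_2>k+\tfrac32).
\]
Expressing time derivatives through \eqref{P} gives $\tn{V}_m\sim\|V\|_m$ for $m\le N$. In particular, $|\partial^\alpha Z|\le C\eta$ for $|\alpha|\le3$. Fix $m$ and put
\[
S=\eta\cD_m^{1/2}+\cR,\qquad\cQ=S\cD_m^{1/2}+S^2 .
\]
Let $\chi_\alpha=0$ if $\partial^\alpha$ contains no spatial derivative, and $\chi_\alpha=1$ otherwise.

\emph{Step 1.} For $|\alpha|=k\le m$ there is a functional $\cE^\alpha$ such that
\begin{equation}\label{S1}
\frac d{dt}\cE^\alpha+\gamma\|[v_\alpha,\vartheta_\alpha]\|^2\le C\cQ+C\chi_\alpha\tn{W}_k\big(\tn{W}_{k-1}+\tn{\E}_{k-1}\big).
\end{equation}
To see this, differentiate \eqref{P}:
\begin{gather*}
\partial_tW_\alpha+A(Z)\nabla W_\alpha+\mathcal CW_\alpha+[0,\E_\alpha+u\times\B_\alpha,0]=f^\alpha,\\
\partial_tF_\alpha=\mathcal MF_\alpha+[nv_\alpha+n_*\rho_\alpha u+J^\alpha,0].
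\end{gather*}
The term $f^\alpha$ consists of $\partial^\alpha f$ and the commutators with $A(Z)$, $\mathcal C$ and $u\times$. Only the commutator with $\mathcal C$ lacks a factor $\eta$, and it vanishes if $\chi_\alpha=0$. For $\alpha\neq0$, the terms of $f^\alpha$ containing $\B$ without derivatives are $\bar u_\alpha\times\B$ and $v_\alpha\times\B$. They are bounded by $\cR$ and $C\eta\|v_\alpha\|$. For $k\ge1$, the term $J^\alpha$ contains only derivatives of $W$ of order less than $k$, and it is quadratic in $W$ if $\chi_\alpha=0$. For $k=0$ it equals $-n_*\rho v$. Thus
\[
\|f^\alpha\|\le C(S+\chi_\alpha\tn{W}_{k-1}),\qquad\|J^\alpha\|_1\le C(\eta+\chi_\alpha)\tn{W}_k\quad(k\ge1),\qquad\|J^0\|\le C\eta\|W\| .
\]
For $1\le k\le m$ we also have $\|F_\alpha\|_{-1}\le C\cD_m^{1/2}$; for pure time derivatives this follows from the Maxwell equations. If $\chi_\alpha=1$, then $\|\E_\alpha\|_{-1}\le\tn{\E}_{k-1}$. These bounds control $\langle J^\alpha,\E_\alpha\rangle$ by the right side of \eqref{S1}.

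The matrix $H=n\operatorname{diag}\big(\theta(1+r)^{-2},I_3,\frac3{2\theta}\big)$ symmetrizes $A(Z)$. At $Z=0$,
\[
\langle H(A\nabla W+\mathcal CW),W\rangle=\int n_*\big(|v|^2+\tfrac32\vartheta^2\big),
\]
because the terms with $\nabla\ell$ cancel after integration by parts. Consequently,
\begin{multline*}
\frac12\frac d{dt}\big(\langle HW_\alpha,W_\alpha\rangle+\|F_\alpha\|^2\big)+\int n_*\big(|v_\alpha|^2+\tfrac32\vartheta_\alpha^2\big)\\
=I(W_\alpha,F_\alpha)+\langle Hf^\alpha,W_\alpha\rangle+\langle J^\alpha,\E_\alpha\rangle+O(\eta)\|W_\alpha\|^2 .
\end{multline*}
If $k<m$, then $|I(W_\alpha,F_\alpha)|\le C\cQ$. For $k=0$ this uses $v\cdot(u\times\B)=v\cdot(\bar u\times\B)$. In this case we set $\mathcal K^\alpha=0$. If $k=m$, Lemma \ref{NF} applies to $[W_\alpha,F_\alpha]$ with $M\le C(\cD_m^{1/2}+\cR)$, and we let $\mathcal K^\alpha$ be its functional. Then \eqref{S1} holds with
\[
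\cE^\alpha=\tfrac12\langle HW_\alpha,W_\alpha\rangle+\tfrac12\|F_\alpha\|^2+\mathcal K^\alpha,\qquad|\mathcal K^\alpha|\le C\eta\tn{V}_m^2 .
\]

\emph{Step 2.} Put $d^t=\sum_{i\le m}\|\partial_t^i[v,\vartheta]\|^2$ and
\[
\cD^t=d^t+\sum_{i\le m-1}\|\partial_t^i[\rho,\E]\|^2+\sum_{1\le i\le m-1}\|\partial_t^i\B\|^2 .
\]
We claim that there is a functional $\cE^t$ with
\begin{equation}\label{S2}
\frac d{dt}\cE^t+\gamma\cD^t\le C\cQ .
\end{equation}
The first two equations of \eqref{P} read
\begin{equation}\label{lin}
\begin{gathered}
\partial_t\rho+\nabla\cdot v+v\cdot\nabla\ell=R_1,\\
\partial_tv+\nabla(\rho+\vartheta)+\vartheta\nabla\ell+v+v\times B_*+\E=R_2,
\end{gathered}
\end{equation}
with $\tn{[R_1,R_2]}_{m-1}\le CS$. Apply $\partial_t^i$, $i\le m-1$, to the second one and pair it with $\partial_t^i\E$. By Gauss' law, $\langle\nabla(\rho+\vartheta),\E\rangle=\langle\rho+\vartheta,n_*\rho\rangle$, and likewise for time derivatives. So
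\[
\|\partial_t^i[\rho,\E]\|^2\le C(d^t+S^2).
\]
For $i\le m-2$, the Maxwell equations then give
\[
\frac d{dt}\langle\partial_t^{i+1}\E,\partial_t^i\E\rangle+\|\partial_t^{i+1}\B\|^2=\|\partial_t^{i+1}\E\|^2+\langle\partial_t^{i+1}J,\partial_t^i\E\rangle\le C(d^t+\cQ).
\]
Together with \eqref{S1} for $\chi_\alpha=0$, this proves \eqref{S2} for
\[
\cE^t=\sum_{|\alpha|\le m,\ \chi_\alpha=0}\cE^\alpha+\kappa_0\sum_{i\le m-2}\langle\partial_t^{i+1}\E,\partial_t^i\E\rangle,\qquad0<\kappa_0\ll1 .
\]

\emph{Step 3.} Put $d_k=\tn{[v,\vartheta]}_k^2$. We claim that
\begin{align}
\tn{\E}_{k-1}^2+\tn{\partial\B}_{k-2}^2&\le C\big(\cD^t+\tn{W}_{k-1}^2\big),&&1\le k\le m,\label{S3a}\\
\tn{W}_k^2&\le C(d_k+\cD^t+\cQ),&&0\le k\le m,\label{S3b}
\end{align}
where the term with $\B$ is absent for $k=1$. The Maxwell equations give the curl and the divergence of $\E_\alpha$ and $\B_\alpha$. Hence
\[
\|\nabla F_\alpha\|\le C\big(\|\partial_tF_\alpha\|+\tn{W}_{|\alpha|}\big).
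\]
Iterating, we bound each derivative of $F$ of order $l\ge1$ by $C(\|\partial_t^lF\|+\tn{W}_{l-1})$. This proves \eqref{S3a}. By \eqref{lin},
\[
\tn{\partial\rho}_{k-1}^2\le C\big(d_k+\tn{\E}^2_{k-1}+S^2\big).
\]
Since $\|W\|^2\le\cD^t$, estimate \eqref{S3b} follows by induction on $k$.

\emph{Step 4.} Insert \eqref{S3a} and \eqref{S3b} into \eqref{S1} and use Young's inequality. For $1\le k\le m$ we obtain
\[
\frac d{dt}\sum_{|\alpha|\le k}\cE^\alpha+\gamma d_k\le C(d_{k-1}+\cD^t+\cQ),
\]
and $d_0\le\cD^t$. Choose $\kappa_0\gg\kappa_1\gg\dots\gg\kappa_m>0$, independently of $\eta$, and set
\[
\cE_m=\cE^t+\sum_{k=1}^m\kappa_k\sum_{|\alpha|\le k}\cE^\alpha .
\]
Then $\frac d{dt}\cE_m+\gamma(\cD^t+d_m)\le C\cQ$. By Step 3, $\cD_m\le C(d_m+\cD^t+\cQ)$. For small $\eta$ we have $\cE_m\sim\tn{V}_m^2$, and Young's inequality absorbs $\cQ$ up to $C\cR^2$. This is \eqref{EI}.

For the linearized system the coefficients $Z,n,u$ are replaced by $\bar Z,\bar n,\bar u$ and the terms quadratic in $V$ are absent. The same proof applies. \hfill$\Box$

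\medskip
\noindent 4.3. \textbf{Global existence in Theorem \ref{T2}.} On $\T^3$ the mean of $\B$ is conserved, so it is zero. On both domains, \eqref{ss} gives
\[
\cR\le C\|\bar u\|_{N+1}\|\B\|_{L^6}\le C|\eps|\,\|\nabla\B\| .
\]
Thus for small $\eps$, and as long as $\|V\|_N\le\eta_1$,
\begin{equation}\label{Ly}
\frac d{dt}\cE_m+\gamma\cD_m\le0,\qquad2\le m\le N .
\end{equation}
The local theory for symmetrizable hyperbolic systems \cite{Ka,Ma} and a continuity argument give the global solution and its uniform bound. Since $\cD_N\in L^1(0,\infty)$ and $|\frac d{dt}\cD_{N-1}|\le C\cD_N$, we have $\cD_{N-1}(t)\to0$. Finally, $\|V\|_{L^\infty}^2\le C\cD_{N-1}$. \hfill$\Box$

\section{Time-decay rates for system (\ref{P})}

By \eqref{Ly} and $\cE_m\le C(\cD_{m+1}+\|\B\|^2)$, we have for $2\le m<N$ and $l>0$
\begin{equation}\label{wt}
(1+t)^l\cE_m+\gamma\int_0^t(1+\tau)^l\cD_m\,d\tau\le\cE_m(0)+Cl\int_0^t(1+\tau)^{l-1}\big(\cD_{m+1}+\|\B\|^2\big)d\tau .
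\end{equation}

\noindent 5.1. \textbf{Decay on the torus.} Here $\|\B\|^2\le C\cD_{m+1}$. Applying \eqref{wt} with $l=k$ and $m=N-k$, for $k=1,2,\dots$ in turn, gives \eqref{dT}.

\medskip
\noindent 5.2. \textbf{Decay in the whole space.} Let $\delta=\|V(0)\|_N+\|V(0)\|_{L^1}$ and
\[
\Phi(t)=(1+t)^{7/4}\cE_{N-2}(t)+\int_0^t(1+\tau)^{7/4}\cD_{N-2}\,d\tau .
\]
Use \eqref{wt} with $[l,m]=[\frac74,N-2]$ and $[\frac34,N-1]$. This gives $\Phi(t)\le C\delta^2+C\int_0^t(1+\tau)^{3/4}\|\B\|^2d\tau$. Let $P_t$ be the Fourier projection onto $|\xi|^2\le K/(1+t)$. Then
\[
\|\B(\tau)\|^2\le\|P_\tau\B(\tau)\|^2+K^{-1}(1+\tau)\cD_{N-2}(\tau).
\]
Fixing $K$ large, we obtain
\begin{equation}\label{Phi}
\Phi(t)\le C\delta^2+C\int_0^t(1+\tau)^{3/4}\|P_\tau\B(\tau)\|^2d\tau .
\end{equation}

Fix $T>0$, and put
\[
\Lambda^2=\delta^2+\sup_{t\le T}(1+t)^{-1/4}\Phi(t),\qquad\Lambda_1=\delta^{1/4}\Lambda^{3/4}.
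\]
On $[0,T]$ we have $\|V(t)\|_1\le C\min\{\delta,\Lambda(1+t)^{-3/4}\}$. On the part of $[0,T]$ where $2^i\le1+t\le2^{i+1}$, the Cauchy--Schwarz inequality gives $\int\|v\|\,dt\le C\min\{\delta2^{i/2},\Lambda2^{-i/4}\}$. Taking weighted geometric means, we find
\begin{equation}\label{La}
\|V(t)\|_1\le C\Lambda_1(1+t)^{-1/2},\qquad\int_0^T\|v\|\,dt\le C\Lambda_1 .
\end{equation}

Let $\mathsf Rv=v+v\times B_*$ and $Y=\B-\nabla\times(v+\mathsf R\E)$. By \eqref{lin} and the Maxwell equations,
\[
\partial_tY=-\nabla\times(\mathsf R\,\nabla\times\B)-\nabla\times\Gamma,\qquad\Gamma=R_2-\vartheta\nabla\ell+\mathsf R(J-v).
\]
The term $v\times(\bar B-B_*)$ of $\Gamma$ is bounded in $L^{3/2}$ by $C\|v\|$. All other terms are bounded in $L^1$ by $C\|V\|_1$, because $n_*-1$, $\nabla\ell$, $Z$ and $\nabla\bar Z$ are bounded in $L^2$. Fix $t\le T$ and let $\kappa^2=K/(1+t)$. For $\tau\le t$, Bernstein's inequality gives
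\[
\frac d{d\tau}\|P_tY(\tau)\|\le C\kappa^2\|P_tY\|+C\kappa^{5/2}\|V\|_1+C\kappa^{3/2}\|v\|,\qquad\|P_tY(0)\|\le C\kappa^{3/2}\delta .
\]
Since $\kappa^2t\le K$, Gronwall's lemma and \eqref{La} yield
\[
\|P_t\B(t)\|\le\|P_tY(t)\|+C\kappa\|V(t)\|\le C\Lambda_1(1+t)^{-3/4}.
\]
Now \eqref{Phi} gives $\Lambda^2\le C\delta^2+C\delta^{1/2}\Lambda^{3/2}$. Hence $\Lambda\le C\delta$ for every $T$, which is \eqref{dR}. Theorem \ref{T2} is proved. \hfill$\Box$

\section{Linearized equations in a periodic medium}

In this section $\ell$, $g$ and $\bar U$ are periodic, $B_*=0$, and function spaces are over $\T^3$.

\medskip
\noindent 6.1. \textbf{Reduction to a $3\times3$ matrix.} We linearize the equivalent system formed by \eqref{jq}, the continuity equation and the Maxwell equations. From now on $j,r,q$ denote perturbations. They are related to $W$ by an invertible periodic matrix. With $\bar w=w(\bar X)$, the linearization of \eqref{jq} is
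\begin{equation}\label{ljq}
\cT_{\bar w}[j,q,r,\E]+[n_*^{-1}\bar j\times\B,0]+\Gamma_1\partial_t[j,r,q]+\Gamma_2[j,r,q,\nabla q,\E]=0 .
\end{equation}
The first term is the expression \eqref{Tw} with $G$ replaced by $\E$. The matrices $\Gamma_i(x)$ satisfy $\|\Gamma_1\|_{s-1}\le C$ and $\|\Gamma_2\|_{s-1}\le C|\eps|$.

We look for solutions equal to $e^{\lambda t+ik\cdot x}$ times a periodic profile, with $|\lambda|$ and $|k|$ small. For the profile, $\partial_t$ becomes $\lambda$ and $\nabla$ becomes $\nabla+ik$. We parametrize the profile by $X=[j_\perp,q,G]$ in the complexification of $\cX^{s-1}$ and by $\beta\in\mathbb C^3$. Set
\[
\varrho=n_*r=-\nabla\cdot G-ik\cdot\langle G\rangle,\qquad\langle\E\rangle=\langle G\rangle,\qquad\langle\B\rangle=\beta,\qquad\langle j\rangle=\lambda\langle G\rangle-ik\times\beta .
\]
For the Fourier modes $\nu\in\mathbb Z^3\setminus\{0\}$, with $\xi=\nu+k$, set
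\[
\hat j=\hat j_\perp+\frac{i\nu}{\nu\cdot\xi}\big(\lambda\hat\varrho+ik\cdot\hat j_\perp\big),\qquad
\hat\E=\frac{i\xi\hat\varrho+\lambda\hat j}{\lambda^2+|\xi|^2},\qquad
\hat\B=\frac{-i\xi\times\hat j}{\lambda^2+|\xi|^2}.
\]
Then $\lambda\hat\varrho+i\xi\cdot\hat j=0$. Substitution shows that the continuity equation and all the Maxwell equations hold, provided that
\begin{equation}\label{Far}
\lambda\beta+ik\times\langle G\rangle=0,\qquad\lambda\ne0 .
\end{equation}
Note that \eqref{Far} implies $k\cdot\beta=0$.

At $[\lambda,k]=0$ these formulas give $j=j_\perp$, $r=-n_*^{-1}\nabla\cdot G$, $\E=G$ and $\B=\beta+\nabla\times\Delta^{-1}j_\perp$. In general the differences from these values are bounded in $H^s$ by $C(|\lambda|+|k|)(\|X\|_{\cX^{s-1}}+|\beta|)$. Since $s$ is one more than the regularity of $j_\perp$, the transport terms applied to these differences lie in $H^{s-1}$. So \eqref{ljq} takes the form
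\[
\cT_{\bar w}X=\mathcal S(\lambda,k)X+\mathcal S'(\lambda,k)\beta .
\]
The operators $\mathcal S:\cX^{s-1}\to H^{s-1}$ and $\mathcal S':\mathbb C^3\to H^{s-1}$ are continuous in $[\lambda,k]$ and holomorphic in $\lambda$, and
\[
\|\mathcal S\|\le C(|\eps|+|\lambda|+|k|),\qquad\mathcal S'(0,0)\beta=-[n_*^{-1}\bar j\times\beta,0].
\]
By Lemma \ref{L1} and a Neumann series, $X$ is a linear function of $\beta$. Write $\langle G\rangle=\cA_\eps(\lambda,k)\beta$. The matrix $\cA_\eps$ is continuous, holomorphic in $\lambda$, and real at $[\lambda,k]=0$. It remains to solve
\begin{equation}\label{disp}
\lambda\beta+ik\times\cA_\eps(\lambda,k)\beta=0,\qquad\beta\ne0,\quad\operatorname{Re}\lambda>0 .
\end{equation}

\noindent 6.2. \textbf{Computation of the matrix.} At $[\lambda,k]=0$ we have $\|X\|_{\cX^{s-1}}\le C|\eps||\beta|$. By \eqref{X1}, it follows that
\[
\cT_0X=-\eps[n_*^{-1}j^1\times\beta,0]+O(\eps^2|\beta|)\quad\text{in }H^{s-2}.
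\]
Hence $\cA_\eps(0,0)=\eps\cA+O(\eps^2)$, where $\cA\beta=\langle G\rangle$ for the solution of $\cT_0X=-[n_*^{-1}j^1\times\beta,0]$.

Introduce the symmetric positive matrix
\[
\mathsf K=n_*^{-1}\big(I_3+\tfrac23\nabla\ell\otimes\nabla\ell\big).
\]
Eliminating $q-r$ by the second component of \eqref{Tw}, we find
\begin{equation}\label{cell}
\mathbb P(\mathsf Kj^1+g\nabla\ell)=0,\qquad\mathsf Kj+\nabla q+G=-n_*^{-1}j^1\times\beta .
\end{equation}
The operator $\mathbb P\mathsf K$ is coercive on $\cG^\perp$. So for each coordinate vector $\mathbf e_a$ there is a unique $\psi^a\in\mathbf e_a+\cG^\perp$ with $\mathbb P\mathsf K\psi^a=0$. Multiply the second equation of \eqref{cell} by $\psi^a$ and take the mean. The first two terms vanish and the third gives $\langle G\rangle_a$. Therefore
\begin{equation}\label{A}
\cA_{ac}=-\big\langle n_*^{-1}\psi^a\times j^1\big\rangle\cdot\mathbf e_c .
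\end{equation}

\begin{lemma}\label{L2}
The set $\mathcal O=\{[\ell,g]:\det(\cA+\cA^T)\ne0\}$ is open and dense. It contains \eqref{ex} for small $h\ne0$.
\end{lemma}

\noindent\emph{Proof.} By coercivity, $j^1$ and $\psi^a$ depend continuously in $L^2$ on $[\ell,g]\in C^1\times C^0$, and real-analytically along every affine line. The same holds for $\det(\cA+\cA^T)$. So $\mathcal O$ is open. If it contains one point, its complement meets each line through that point in a discrete set, and so $\mathcal O$ is dense.

In \eqref{ex} write $\ell=h\phi$. Then $\Delta\phi=-\phi$ and $\mathsf K=(1-h\phi)I_3+O(h^2)$. Thus, in $L^2$,
\[
j^1=-h\mathbb P(g\nabla\phi)+O(h^2),\qquad\psi^a=\mathbf e_a+h\mathbb P(\phi\mathbf e_a)+O(h^2),
\]
and
\[
n_*^{-1}\psi^a=\mathbf e_a-h\nabla\partial_a\Delta^{-1}\phi+O(h^2)=\mathbf e_a-h\nabla\sin x_a+O(h^2).
\]
We have $\langle j^1\rangle=0$, and $\langle\nabla\sin x_a\times G\rangle=0$ for every $G\in\cG$. So \eqref{A} gives
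\begin{align*}
\cA_{ac}&=-h^2\langle\nabla\sin x_a\times g\nabla\phi\rangle\cdot\mathbf e_c+O(h^3)\\
&=h^2\sum_{i=1}^3\langle g\cos x_a\sin x_i\rangle\,(\mathbf e_a\times\mathbf e_i)\cdot\mathbf e_c+O(h^3).
\end{align*}
The mean equals $\frac14$ for $(a,i)=(1,2),(2,3),(3,1)$ and vanishes otherwise. Hence
\[
\cA+\cA^T=\frac{h^2}4\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}+O(h^3),\qquad\det(\cA+\cA^T)=\frac{h^6}{32}+O(h^7).
\]
This proves the lemma. \hfill$\Box$

\medskip
\noindent 6.3. \textbf{Proof of Proposition \ref{P2}.} Let $[\ell,g]\in\mathcal O$ and fix a small $\eps\ne0$. The symmetric part of $\cA_\eps(0,0)$ is nonsingular, so two of its eigenvalues $a_1,a_2$ have the same sign. Let $\omega$ be a unit vector orthogonal to the corresponding eigenvectors.

The map $\beta\mapsto\omega\times\cA_\eps(0,0)\beta$ preserves the plane $\omega^\perp$. There it equals $\mathsf J(\operatorname{diag}(a_1,a_2)+a\mathsf J)$, where $\mathsf J$ is the rotation by a right angle and $a\in\R$. Its eigenvalues are $-a\pm i\sqrt{a_1a_2}$. Therefore the holomorphic function
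\[
\mu\mapsto\det\big(\mu I_3+i\omega\times\cA_\eps(\kappa\mu,\kappa\omega)\big)
\]
has, for $\kappa=0$, the isolated zero $\sqrt{a_1a_2}+ia$. By Rouch\'e's theorem it has a zero $\mu$ with $\operatorname{Re}\mu>0$ for small $\kappa>0$. Then $\lambda=\kappa\mu$ and $k=\kappa\omega$ solve \eqref{disp}. The profile lies in $H^{s-1}=H^{N+3}$, and it is non-zero because $\langle\B\rangle=\beta\neq0$. \hfill$\Box$

\section{Nonlinear instability for system (\ref{P})}

We now regard the periodic state as a solution on $\R^3$, and function spaces are over $\R^3$. For small $\eps$ it satisfies the assumption of Proposition \ref{P1}. Let
\[
\Sigma^m=\{V\in H^m:\ \nabla\cdot\E=-n_*\rho,\ \nabla\cdot\B=0\}.
\]
Write \eqref{P} as $\partial_tV=LV+Q(V)$, where $L$ is the linearized operator. The linear symmetrizable system generates a $C_0$ semigroup $e^{tL}$ on $\Sigma^m$, $0\le m\le N$. We denote its growth bound by $\omega_m$. For small $V\in\Sigma^N$ we have $Q(V)\in\Sigma^{N-1}$ and $\|Q(V)\|_{N-1}\le C\|V\|_N^2$.

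Since $\cR\le C\|\B\|$, Proposition \ref{P1} gives
\begin{equation}\label{hf}
\|V(t)\|_m^2\le C_0\Big(\|V(0)\|_m^2+\int_0^t\|\B\|^2d\tau\Big),\qquad m=N-1,N .
\end{equation}
This holds for the linear flow, and for the nonlinear flow as long as $\|V\|_N\le\eta_1$.

\begin{lemma}\label{L3}
We have $\omega_N>0$ and $\omega_{N-1}\le\omega_N$.
\end{lemma}

\noindent\emph{Proof.} Let $V^*=e^{ik\cdot x}\tilde V$ be given by Proposition \ref{P2}, and let $\chi_R=\chi(x/R)$ be a smooth cut-off. Define $V_R\in\Sigma^{N+1}$ by
\[
[v,\vartheta,\E]=\chi_R[v^*,\vartheta^*,\E^*],\qquad\rho=-n_*^{-1}\nabla\cdot\E,\qquad\B=-\lambda^{-1}\nabla\times\E .
\]
Then $V_R-\chi_RV^*$ contains only terms with a derivative of $\chi_R$. So $\|V_R\|_N\ge\gamma R^{3/2}$ for large $R$, while $\|(L-\lambda)V_R\|_N\le CR^{1/2}$. By Duhamel's formula, letting $R\to\infty$ gives $\omega_N\ge\operatorname{Re}\lambda>0$.

Next fix $T>0$. By \eqref{hf} and the $L^2$ bound for the semigroup,
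\[
\|e^{TL}V\|_{N-1}\le C_0^{1/2}\|V\|_{N-1}+C_T\|V\| .
\]
Let $\Pi$ act as the Fourier cut-off to $|\xi|\le K$ on $[n_*\rho,v,\vartheta,F]$. It maps $\Sigma^{N-1}$ boundedly into $\Sigma^N$. Moreover,
\[
\|(1-\Pi)V\|_{N-1}+K^{N-1}\|(1-\Pi)V\|\le C\|V\|_{N-1}
\]
uniformly in $K$. Choose $K$ large depending on $T$. Then $\mathcal U=e^{TL}(1-\Pi)$ has norm at most $C_1$ on $\Sigma^{N-1}$, with $C_1$ independent of $T$. The identity
\[
e^{lTL}=\mathcal U^l+\sum_{i=0}^{l-1}e^{(l-i)TL}\,\Pi\,\mathcal U^i,\qquad l=1,2,\dots,
\]
shows that $\omega_{N-1}\le\max\{\omega_N,T^{-1}\ln C_1\}$. Now let $T\to\infty$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.} Write $\omega=\omega_N$. On the complexification of $\Sigma^N$, the operator $e^L$ has spectral radius $e^\omega$. A spectral point of maximal modulus is an approximate eigenvalue. Take the real or the imaginary part of a sufficiently good approximate eigenvector. For every integer $T\ge1$ this gives a real $V^0\in\Sigma^N$ with
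\[
\|V^0\|_N\le1,\qquad\|e^{tL}V^0\|_N\le C_2e^{\omega t}\ \ (0\le t\le T),\qquad\|e^{TL}V^0\|_N\ge\tfrac14e^{\omega T},
\]
where $C_2$ does not depend on $T$.

Let $a>0$ be a small constant and put $\varphi(t)=ae^{\omega(t-T)}$. Let $V$ and $V^L$ be the nonlinear and the linear solution with data $\varphi(0)V^0$. For large $T$, estimate \eqref{hf} for $V^L$ gives
\begin{equation}\label{low}
\|\B^L\|_{L^2(0,T;L^2)}\ge\gamma_1a ,
\end{equation}
with $\gamma_1>0$ independent of $a$ and $T$.

Define $K$ by $K^2=4C_0\big(1+(C_2+1)^2/(2\omega)\big)$, where we may assume $C_0\ge1$, and require $Ka\le\eta_1$. Suppose that $\|V(t)\|_N\le K\varphi(t)$ on some interval $[0,T']\subset[0,T]$. Lemma \ref{L3} and Duhamel's formula in $\Sigma^{N-1}$ give
\begin{equation}\label{diff}
\|V(t)-V^L(t)\|_{N-1}\le C\int_0^te^{3\omega(t-\tau)/2}K^2\varphi(\tau)^2d\tau\le C_3K^2\varphi(t)^2 .
\end{equation}
If $C_3K^2a\le1$, then $\|\B(t)\|\le(C_2+1)\varphi(t)$. So \eqref{hf} improves the assumed bound to $\|V(t)\|_N\le\frac12K\varphi(t)$. By continuation, $V$ exists on $[0,T]$ and satisfies these bounds there.

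Decrease $a$, independently of $T$, so that \eqref{low} and \eqref{diff} give $\|\B\|_{L^2(0,T;L^2)}\ge\frac12\gamma_1a$. Since $\|\B\|\le K\varphi$,
\[
\frac{\gamma_1^2a^2}4\le\int_0^T\|\B\|^2dt\le\frac{Ka}\omega\max_{[0,T]}\|\B(t)\| .
\]
Hence $\|\B(t_\delta)\|\ge\eta_0:=\gamma_1^2\omega a/(4K)$ at some time $t_\delta\le T$. Finally, $\|U_0-\bar U\|_N\le Cae^{-\omega T}$, which is at most $\delta$ for an admissible integer $T\le C|\ln\delta|$. This completes the proof. \hfill$\Box$

\end{document}
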